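# A short proof that Nahm transformation identifies the rank three and rank two Painlevé Higgs moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eper and Szabó proved that algebraic Nahm transformation is a symplectic isomorphism from each of the six rank three Joshi–Kitaev–Treharne Dolbeault spaces onto the corresponding rank two Painlevé space. We give a short algebraic proof. The spectral curves on both sides are the level curves of one polynomial $P(z,y)$, and the equality of the symplectic forms reduces to the identity $dz/P_y=-dy/P_z$ on these curves.

## 1. Introduction

Joshi, Kitaev and Treharne [JKT] found rank three Lax pairs for the Painlevé equations. Eper and Szabó attached to them six moduli spaces of irregular Higgs bundles. Their main result [ES, Theorem 1.1] is that algebraic Nahm transformation maps each of these spaces isomorphically and symplectically onto a rank two Painlevé space.

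**Previous work.** Duality by exchanging the two coordinates of a spectral curve goes back to Adams, Harnad and Hurtubise [AHH], and Harnad [Ha] applied it to Painlevé VI. Aker and Szabó [AS] described Nahm transformation of Higgs bundles in this way. Szabó [Sz] proved that it is symplectic in a setting that includes case VI. Alameddine and Marchal [AM] treated the Painlevé IV duality for connections in Darboux coordinates.

To my knowledge, the only proof covering all six cases is that of [ES]. It has three parts:

- An elliptic surface is constructed by nine blow-ups, separately in each case.
- The target is identified using $L^2$-cohomology, non-abelian Hodge theory and the Fourier–Laplace computations of [ES2]. The authors remark that this could also be checked on the spectral curves.
- Both symplectic forms are compared with Mukai's form by computing Yoneda products.

**What is new.** The theorem is due to Eper and Szabó. We give a proof that needs none of these three parts and rests on two observations.

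1. The total spaces of the two pencils of spectral curves are normalisations of the same surface in the same function field. This gives the isomorphism on the whole moduli space, singular spectral curves included.
2. On a surface, a symplectic form is determined by the Hamiltonian vector field of one nonconstant function. For the Hitchin function this field comes from a single residue, which is the same on both sides. This is an instance of Hitchin's description of his flows as linear flows on Jacobians [Hi].

The proof also makes the genericity assumption of [ES] explicit. We use only the elementary spectral correspondence and the standard facts about the moduli spaces recalled in §2.2.

## 2. Definitions and statement

### 2.1. Polar types

We work over $\mathbb C$. Let $X=\mathbb P^1$, with canonical bundle $K$ and an effective divisor $D$. Consider Higgs bundles $\theta:E\to E\otimes K(D)$ of rank $r$.

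At a point of multiplicity $m$ in $D$, with local coordinate $t$, write $\theta=\Psi(t)\,dt/t^m$. A *polar type* prescribes $\Psi$ modulo $t^m$, up to change of frame, at each pole. We require the traces of the residues to sum to zero.

Our polar types are block diagonal. A block of size $e$ is an upper triangular Jordan block with eigenvalue $a$, with a vector $(\beta_0(t),\dots,\beta_{e-1}(t))$ added to its last row, where $\beta_j(0)=0$. Its characteristic polynomial is
$$(\lambda-a)^e-\sum_{j<e}\beta_j(t)(\lambda-a)^j. \tag{1}$$
Call the type *smooth* if different blocks at the same pole have different $a$, and every block with $e\ge2$ has $m\geq 2$ and $\beta_0'(0)\ne0$.

The six JKT types have rank three and are listed below. We use the notation of [ES]. At $\infty$ the coordinate is $w=1/z$, and the blocks have distinct eigenvalues $a_0,a_1,\dots$. The three functions $\beta$, read from left to right, are $b_jw+c_jw^2 \bmod w^m$ for $j=0,1,2$. If $0\in D$, the residue there has distinct eigenvalues $\tau_0,\tau_1,\tau_2$.

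Subtracting a fixed scalar one-form from $\theta$ does not change the symplectic moduli space. As in [ES2], we therefore normalise
$$\tau_0=0\ \text{ if } D=0+2\infty,\qquad a_0=0\ \text{ if } D=3\infty .$$

| Case | $D$ | Block sizes at $\infty$ | Assumption | Target | Pole orders of the target |
|---|---|---|---|---|---|
| VI | $0+2\infty$ | $1,1,1$ | $b_0b_1b_2\neq0$ | PVI | $1,1,1,1$ |
| V | $0+2\infty$ | $2,1$ | $b_0b_2\ne0$ | PV | $2,1,1$ |
| IVa | $0+2\infty$ | $3$ | $b_0\ne0$ | PIV | $3,1$ |
| IVb | $3\infty$ | $1,1,1$ | $c_0\ne0$ | PIV | $1,3$ |
| II | $3\infty$ | $2,1$ | $b_0\ne0$ | PII | $4$ |
| I | $3\infty$ | $3$ | $b_0\ne0$ | PI | $4$ |

The parameters in [ES] are assumed generic (see §2.1.1 and the proof of Theorem 2.1 there). Apart from the distinctness conditions above, the fourth column is all the genericity we use. In particular, the JKT types are smooth.

The *Painlevé types* are the smooth rank two types with the pole orders in the last column. They are diagonal, except for PI, which has one block of size two.

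### 2.2. The moduli spaces and their symplectic forms

A parabolic structure consists of a $\Psi(0)$-invariant flag at each pole, with prescribed eigenvalues and real weights on the graded pieces. Since $\Psi(0)$ has one Jordan block per eigenvalue, the flag is determined by $\theta$. So the parabolic structure matters only through stability: proper nonzero invariant subbundles must have smaller parabolic slope.

Fix a smooth type with $(r,\deg D)=(3,3)$ or $(2,4)$, a degree and weights. The moduli space $\mathcal M$ of stable objects is a smooth symplectic surface. This is standard (see [Bo, Ma, BB]) and is presupposed by the statement of the theorem. We recall the description of the tangent spaces and the form.

Let $\mathcal G\subset\mathcal End\,E$ be the subsheaf of those $u$ for which $[u,\theta]$ has no pole. It has colength $r(r-1)\deg D$. The tangent space is $\mathbb H^1$ of the complex
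$$\mathcal G\xrightarrow{[\,\cdot\,,\theta]}\mathcal End\,E\otimes K,$$
which is quasi-isomorphic to its Serre dual. At a stable point $\mathbb H^0\cong\mathbb H^2\cong\mathbb C$. Obstructions are therefore detected by the trace, and vanish. Riemann–Roch gives dimension $2-2r^2+r(r-1)\deg D=2$.

Choose any point $z_0\notin D$, and cover $X$ by $U_0=X\setminus\{z_0\}$ and a small disc $U_1\ni z_0$. A tangent vector $v$ is represented by a gluing $1+\varepsilon u$ on $U_0\cap U_1$ and compatible holomorphic variations $\dot\theta_i$ on $U_i$, where $\varepsilon^2=0$. The symplectic form is
$$\Omega(v,v')=\operatorname{Res}_{z_0}\operatorname{tr}\big(u\,\dot\theta_1'-u'\,\dot\theta_0\big). \tag{2}$$
This is the Čech formula of [BR], used in [ES, §4.5], with $H^1(X,K)\cong\mathbb C$ given by the residue.

### 2.3. The theorem

Let $p:\Sigma\to X$ be the spectral curve of a JKT Higgs bundle, and let $S$ be its spectral sheaf, so that $E=p_*S$. Write the tautological one-form on $\Sigma$ as $y\,dz$. We shall see that $y$ is a finite morphism from $\Sigma$ to a second projective line $\hat X$. The *algebraic Nahm transform* is
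$$\mathcal N(E,\theta)=(y_*S,\,-z\,dy).$$
This is the definition of [ES, §4.2], whose dual coordinate is $\hat z=2y$.

**Theorem.** *Fix a JKT type as in the table, any degree $d$ and any weights $\alpha$, and let $\mathcal M$ be its moduli space. Then $\mathcal N$ is an algebraic isomorphism from $\mathcal M$ onto the corresponding Painlevé moduli space $\hat{\mathcal M}$, and $\mathcal N^*\hat\Omega=\Omega$.*

The target has degree $d+1$. Its polar type is given by (5) below and its weights by (6). For generic residues neither space depends on its weights.

## 3. Spectral pencils

The following lemma serves both ranks. Fix a smooth type with $(r,\deg D)=(3,3)$ or $(2,4)$, and put $L=K(D)$. In both cases $L^k(-D)$ has negative degree for $k<r$ and is trivial for $k=r$.

Choose $\delta\in H^0(L^r)$ with divisor $D$. Choose a monic polynomial $F$ of degree $r$, with coefficients in the spaces $H^0(L^k)$, whose restriction to $D$ is the characteristic polynomial of the type. Such an $F$ exists: $H^1(L^k(-D))=0$ for $k\ge2$, and for $k=1$ the obstruction is the sum of the residues. Put
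$$Y=\{F=h\delta\}\subset\operatorname{Tot}(L)\times\mathbb A^1_h,$$
and let $\Sigma_h$ be the fibre over $h$.

**Lemma 1.**

(a) *$Y$ is a smooth irreducible surface, finite over $X\times\mathbb A^1$, and every $\Sigma_h$ is reduced.*

(b) *Direct image identifies Higgs bundles of the given type with pairs $(h,S)$, where $S$ is a torsion-free sheaf on $\Sigma_h$ of rank one on each component. This holds in families.*

*Proof.* (a) Since $F$ is monic, $Y$ is finite and flat over $X\times\mathbb A^1$. Each $\Sigma_h$ is smooth over $D$. Indeed, this is clear at a simple root, and at a multiple root it follows from (1) and $\beta_0'(0)\ne0$. Away from $D$, the surface $Y$ is the graph of $F/\delta$. So $Y$ is smooth, and it is irreducible because this graph is dense by flatness. Every component of $\Sigma_h$ has a point over $D$, where $\Sigma_h$ is smooth, so $\Sigma_h$ is reduced.

(b) We first show that $\theta$ has the given type exactly when its characteristic polynomial is $F-h\delta$ for some $h$.

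If $\theta$ has the given type, its characteristic coefficients differ from those of $F$ by sections of $L^k(-D)$. So the polynomial is $F-h\delta$.

Conversely, suppose the polynomial is $F-h\delta$. If $\lambda-\Psi(0)$ had corank at least two, its adjugate would vanish. Both partial derivatives of $\det(\lambda-\Psi(t))$ would then vanish, contradicting smoothness over $D$. Hence $\Psi(0)$ has a cyclic vector. By Nakayama's lemma, a lift of this vector generates a local frame in which $\Psi$ is the companion matrix of its characteristic polynomial. The same applies to the prescribed model, so the two are conjugate modulo $t^m$. Both directions work over any parameter scheme $T$, with $h\in\mathcal O(T)$.

The rest is the usual spectral correspondence [BNR]. A Higgs field makes $E$ the direct image of a sheaf $S$ on $\operatorname{Tot}(L)$, and by Cayley–Hamilton $S$ is a sheaf on $\Sigma_h$. A family of sheaves on these curves has locally free direct image exactly when it is flat over $T$ with torsion-free fibres. Its characteristic polynomial is $F-h\delta$ exactly when it has rank one, as one checks on the fibrewise dense open set where the cover is étale. ∎

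## 4. The isomorphism

### 4.1. The polynomial $P$

Fix a JKT type. Put $\ell=z$ if $D=0+2\infty$, and $\ell=1$ if $D=3\infty$. Write the tautological form as $\eta\,dz/\ell$, so that $\eta=\ell y$.

As a section of $L$, the form $dz/\ell$ has divisor $\infty$. Thus $F$ becomes a polynomial $F(z,\eta)$ of total degree three, and we may take $\delta=\ell$. On $Y$ we then have
$$h=P(z,y):=F(z,\ell y)/\ell. \tag{3}$$

Let $F_k$ be the homogeneous part of $F$ of degree $k$. At $\infty$,
$$F_3(1,\lambda)+wF_2(1,\lambda)\equiv\det(\lambda+\Psi(w))\pmod{w^2}.$$
If $e_i$ are the block sizes, it follows from (1) that
$$F_3=\prod_i(\eta+a_iz)^{e_i},\qquad F_2(1,-a_i)\ne0\ \text{ whenever } e_i\ge2. \tag{4}$$

**Lemma 2.** *We have $P=A(y)z^2+B(y)z+C(y)$, with $A\ne0$, $\deg B\le2$ and $\deg AC\le4$. Moreover:*

(a) *the divisor $\hat D=(\text{zeros of }A)+(4-\deg A)\infty$ has the multiplicities in the last column of the table;*

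(b) *$\Delta=B^2-4AC$ has degree four, except in case I, where it has degree three;*

(c) *$A$ and $B$ have no common zero.*

*Proof.* Suppose $\ell=z$. Then $F(0,\eta)=\eta(\eta-\tau_1)(\eta-\tau_2)$, so $F_0=0$ and
$$A=\prod_i(y+a_i)^{e_i},\quad B=F_2(1,y),\quad C=F_1(1,y),\quad \Delta=(\tau_1-\tau_2)^2y^4+\cdots.$$

Suppose $\ell=1$. Then $F_3=y(y+a'z)(y+a''z)$, so
$$A=a'a''y+F_2(1,0),\quad B=(a'+a'')y^2+\cdots,\quad C=y^3+\cdots,$$
and $\Delta=(a'-a'')^2y^4+\cdots$. In case IVb the numbers $0,a',a''$ are distinct. In case II we have $a'=0\ne a''$, and in case I we have $a'=a''=0$. In these last two cases $A$ is a nonzero constant by (4), and in case I we get $\Delta=-4Ay^3+\cdots$. This proves everything except (c).

A multiple zero of $A$ occurs only when $\ell=z$, and $B$ is nonzero there by (4). A simple zero $y_0$ comes from a block of size one: $y_0=-a_i$ if $\ell=z$, and $y_0=-b_0$ for the first block in case IVb. The branch of $\Sigma_0$ belonging to that block is
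$$y=y_0-\rho w+O(w^2),$$
where $\rho$ is the residue of the block. Substituting in $A+wB+w^2C=0$ gives $B(y_0)=\rho A'(y_0)$. The assumptions in the table give $\rho\ne0$. ∎

### 4.2. The two pencils coincide

On $\hat X$, the form $dy/A$ is a section of $K(\hat D)$ with divisor $2\infty$. Write the tautological form on the total space of $K(\hat D)$ as $-\xi\,dy/A$, and put
$$\hat F=\xi^2+B\xi+AC,\qquad\hat\delta=A. \tag{5}$$

By Lemma 2, the discriminant $\Delta\in H^0(\mathcal O(4))$ is nonzero at every point of $\hat D$, except for a simple zero at $\infty$ in case I. Where $\Delta\neq0$, the polynomial $\hat F$ splits locally with distinct roots. At a simple zero it has the form (1) with $e=2$ and $\beta_0'(0)\ne0$.

Thus $\hat F|_{\hat D}$ is the characteristic polynomial of a Painlevé type of the kind listed in the table. Lemma 1 applies to this type, with total space
$$\hat Y=\{\xi^2+B\xi+AC=hA\}.$$

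**Lemma 3.** *The substitution $\xi=Az$ extends to an isomorphism $Y\cong\hat Y$ over $\mathbb A^1$.*

*Proof.* The function $y$ is the ratio of two sections of $p^*L$, the tautological form and $dz$. On $\operatorname{Tot}(L)$ these cut out one reduced point $Q$, the point of the zero section over $D-2\infty$. By our normalisation, $Q$ lies on every $\Sigma_h$. So their common zero scheme on $Y$ is the curve $Q\times\mathbb A^1$. This is a Cartier divisor because $Y$ is smooth. Dividing both sections by its equation shows that $y:Y\to\hat X$ is a morphism.

The map $(y,h):Y\to\hat X\times\mathbb A^1$ is proper. If $y$ took a constant value $c$ on a component of $\Sigma_h$, then $c\neq\infty$, since the component dominates $X$. We would then have $P(z,c)\equiv h$, contradicting Lemma 2(c). So this map is finite.

Now $Y$ and $\hat Y$ are both smooth, irreducible and finite over $\hat X\times\mathbb A^1$. By (3), the substitution $\xi=Az$ identifies both function fields with $\mathbb C(z,y)$, compatibly with $y$ and $h$. Hence both surfaces are the normalisation of $\hat X\times\mathbb A^1$ in this field. ∎

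Under this isomorphism the tautological form of $\hat Y$ is $-z\,dy$. By Lemma 1(b), Higgs bundles of the JKT type and of the Painlevé type are therefore both equivalent, in families, to the same pairs $(h,S)$:
$$(p_*S,\ y\,dz)\ \longleftrightarrow\ (h,S)\ \longleftrightarrow\ (y_*S,\ -z\,dy).$$
The composite equivalence is $\mathcal N$. Finite direct images preserve the Euler characteristic, so the degrees satisfy $d+3=\chi(S)=\hat d+2$.

### 4.3. Stability

Since $\Sigma_h$ is reduced, the invariant subbundles on the two sides are $p_*S'$ and $y_*S'$, where $S'\subset S$ consists of the sections supported on a union $\Sigma'$ of components.

For generic residues there is nothing to check. A reducible $\Sigma_h$ has a component of degree one over $X$, which is the graph of a one-form. The residue theorem then forces $\tau_i+\rho=0$, or $\rho=0$ if $D=3\infty$, for the residue $\rho$ of some block of size one at $\infty$. If no such relation holds, every object on either side is stable for all weights.

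In general, each block determines a curve in $Y$ over $D$. Regard $\alpha$ as the real divisor whose coefficient on this curve is the total weight of the block. Since $\operatorname{rk}p_*S'=p^*\infty\cdot\Sigma'$, we have
$$\operatorname{pdeg}p_*S'=\chi(S')+(\alpha-p^*\infty)\cdot\Sigma'.$$
The same formula holds for $y_*S'$, with $\hat\alpha-y^*\infty$ in place of $\alpha-p^*\infty$.

Adding a constant to all weights at $\infty$ does not affect stability, so assume $\operatorname{pdeg}E=0$. Let $\alpha_Q$ be the coefficient of $Q\times\mathbb A^1$ in $\alpha$. Viewing $\ell$ as a rational function on $Y$, put
$$\hat\alpha=\alpha-p^*\infty+y^*\infty-\alpha_Q\operatorname{div}(\ell). \tag{6}$$

This divisor is supported over $\hat D$, so it defines weights for the Painlevé type. Indeed, the poles of $z=\xi/A$ lie over $\hat D$. If $\ell=z$, the coefficient of $Q\times\mathbb A^1$ cancels, and the other two curves over $z=0$ are poles of $y=\eta/z$.

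A principal divisor has degree zero on $\Sigma'$. Hence $\operatorname{pdeg}y_*S'=\operatorname{pdeg}p_*S'$ for every $\Sigma'$, including $\Sigma_h$ itself. On either side, stability says that this number is negative for all proper nonempty $\Sigma'$.

So $\mathcal N$ identifies families of stable objects, and it induces an algebraic isomorphism $\mathcal M\cong\hat{\mathcal M}$.

## 5. The symplectic forms

Identify $\mathcal M$ with $\hat{\mathcal M}$ by $\mathcal N$. This surface carries the function $h$ and the two forms $\Omega$ and $\hat\Omega$.

**Lemma 4.** *The open set where $dh\ne0$ is dense.*

*Proof.* It suffices to show that the fibres of $h$ have dimension at most one. Fix $h$ and work in rank two.

Write the trace-free part of the Higgs field as $g\psi$, where $g\in H^0(\mathcal O(k))$ and $\psi:\hat E\to\hat E(2-k)$ vanishes nowhere. Then $g^2$ divides the nonzero discriminant $\Delta+4hA\in H^0(\mathcal O(4))$. So $k\le2$, and there are finitely many choices of $g$ up to scale.

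A nonzero trace-free $2\times2$ matrix has a cyclic vector. Hence $(\hat E,\psi)$ is the direct image of a line bundle on the double cover $\lambda^2+\det\psi=0$. This cover depends only on $h$ and $g$, and its Picard scheme has dimension $\dim H^1(\mathcal O\oplus\mathcal O(k-2))\le1$. The fibre is thus covered by countably many families of dimension at most one. ∎

**Lemma 5.** *At every point $(h,S)$ of $\mathcal M$ there is a tangent vector $v$ with*
$$\Omega(v,\cdot)=dh=\hat\Omega(v,\cdot).$$

*Proof.* The curve $\Sigma_h$ is reduced and finite over both lines. We can therefore choose a point $x=(z_0,y_0)$ on it, lying over neither $D$ nor $\hat D$, at which $P_y$ and $P_z$ are both nonzero. Both $z$ and $y$ are local coordinates at $x$.

Put $f=P_y/(z-z_0)$. Glue the trivial line bundles on $\Sigma_h\setminus\{x\}$ and on a disc around $x$ by $1+\varepsilon f$. Tensoring $S$ with the result defines a tangent vector $v$.

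We compute $\Omega(v,v')$ by (2). Near $z_0$ write $\theta=\phi\,dz$. The branch of $\Sigma_h$ through $x$ is a simple eigenvalue $y(z)$ of $\phi$. Let $\Pi(z)$ be its spectral projector. Then $v$ is represented by
$$u=f\Pi,\qquad\dot\theta_0=\dot\theta_1=0.$$

Let $v'$ be any tangent vector, and write $\dot\theta'_1=\dot\phi\,dz$. The first variation of the simple eigenvalue is $\dot y=\operatorname{tr}(\Pi\dot\phi)$. Differentiating $P(z,y)=h$ at fixed $z$ gives $P_y\dot y=dh(v')$. Therefore
$$\Omega(v,v')=\operatorname{Res}_x\big(f\dot y\,dz\big)=dh(v')\operatorname{Res}_x\Big(f\,\frac{dz}{P_y}\Big).$$

The same computation applies to the other projection. There the base coordinate is $y$ and the eigenvalue is $-z$, with $P_z\dot z=dh(v')$ at fixed $y$. So
$$\hat\Omega(v,v')=\operatorname{Res}_x\big(-f\dot z\,dy\big)=dh(v')\operatorname{Res}_x\Big(-f\,\frac{dy}{P_z}\Big).$$

On $\Sigma_h$ we have $P_z\,dz+P_y\,dy=0$, that is, $dz/P_y=-dy/P_z$. The last residue in each display is therefore $\operatorname{Res}_x dz/(z-z_0)=1$. ∎

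**End of the proof of the Theorem.** Where $dh\ne0$, the vector $v$ of Lemma 5 is nonzero and lies in the kernel of $\Omega-\hat\Omega$. An alternating form on a two-dimensional space with nonzero kernel is zero. By Lemma 4, $\Omega=\hat\Omega$ on a dense subset of the smooth surface $\mathcal M$, and hence everywhere. ∎

## 6. Remarks

1. Twisting $S$ by a fixed divisor over $\hat D$ is a Hecke modification. It shifts the coefficients of (6) by integers, which can be chosen freely. It preserves $h$ and the construction of $v$, so it is symplectic by the same proof. One may therefore normalise the transformed weights in the usual way.

2. Eper and Szabó deduce a hyperkähler isometry [ES, Theorem 1.2] by combining the theorem above with the de Rham isomorphism of [ES2] and their comparison of Nahm and Fourier–Laplace transformation. Those two further results are neither used nor reproved here.
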